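\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Real Toda Theory at the Poles of the Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ordova and Jafferis reduced the $(2,0)$ theory on a squashed $S^4/\mathbb Z_k$ to complex Toda theory, and conjectured a duality with real paraToda theory plus a coset. We show that the Drinfeld-Sokolov quantization of complex Toda theory violates this duality for every $k$, and that the duality can be bypassed. Regularity at the poles leads to a different boundary condition for complex Chern-Simons theory. Its edge algebra is that of paraToda plus coset, with the exact central charge, for all $k$ and all ADE types. We prove a no-ghost theorem for this algebra and its continuous series of modules. It is unitary for $|b|=1$, while for $k\geq3$ the paraToda plus coset system is not unitary at any positive $b\neq1$. For $k=1$ we extend the coset theorem for W-algebras to all non-critical levels. The new levels include the one that describes the round sphere.
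\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the chiral theory that lives at each pole when the six-dimensional $(2,0)$ theory is compactified on a squashed orbifold $S^4_\ell/\mathbb Z_k$. We compute its operator algebra and a continuous series of its representations from complex Chern-Simons theory. The result is the real Toda system of the AGT correspondence \cite{AGT} and its orbifold generalization \cite{NT}, obtained without appeal to a two-dimensional duality.

\subsection{Context of the Complex Toda Conjecture}

Let $\g$ be a simply laced simple Lie algebra of rank $r$, dimension $d$ and Coxeter number $h$, with compact simply connected group $G$. Roots have length squared two, and $\rho$ is the Weyl vector.

C\'ordova and Jafferis \cite{CJ} used a Weyl transformation to turn $S^4_\ell/\mathbb Z_k\times\Sigma$ into a lens space times $\Sigma\times\mathbb R$. Reduction on the lens space gives $G_{\mathbb C}$ Chern-Simons theory with couplings $k\pm is$, where $s^2=\ell^2-1$ \cite{CJ3}. We use the parameters
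\begin{equation}
\kappa_\pm=-\frac{k\pm is}{2}~,\qquad b^2=\frac{\kappa_-}{\kappa_+}~,\qquad Q=b+b^{-1}~,\qquad Q^2=\frac{k^2}{\kappa_+\kappa_-}~. \label{par}
\end{equation}
All values of the squashing lie in the strip
\begin{equation}
|\im s|<k\quad\Longleftrightarrow\quad \re\kappa_\pm<0~, \label{strip}
\end{equation}
where we take $\re b>0$. Real $s$ means $|b|=1$, imaginary $s$ means $b>0$, and the round sphere is $s=0$.

In \cite{CJ} a Nahm pole is imposed at each end of $\mathbb R$, and the edge theory is a complexified Toda model. To reach the answer expected from \cite{AGT,NT}, the authors conjectured for $\g=\mathfrak{su}(n)$ that
\begin{equation}
\text{complex Toda}(n,k,s)\ \longleftrightarrow\ \text{real paraToda}(n,k,b)+\frac{\widehat{\mathfrak{su}}(k)_n}{\hat{\mathfrak u}(1)^{k-1}}~. \label{conj}
\end{equation}
Their route to real Toda theory, and to the W-algebra of half-BPS operators \cite{BRR}, depends on \eqref{conj} even for $k=1$. The central charges were compared only for large or small $b$.

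Subsequent work clarified the relation between real and complex Chern-Simons theory in the bulk at $k=1$ \cite{Mikh}, building on \cite{Dim}. Van Leuven and Oling \cite{vLO} observed that the D6-branes at the poles have the wrong orientation to produce a Nahm pole, and restored one by introducing further branes. We instead keep the original branes and work out the boundary condition that they define.

\subsection{Overview of the Results}

Section \ref{sec:pole} is a physical argument. It starts from the reduction of \cite{CJ3}, regularity of the scalars at the poles, and the chiral modes known to live where the Hopf circle shrinks \cite{DHSV,Wit}. It ends with an explicit BRST complex, whose cohomology $\cE_{k,s}$ we call the edge algebra. We then prove the following throughout the strip \eqref{strip}, with no genericity assumption.

\begin{enumerate}
\item The cohomology lies at ghost number zero. The algebra $\cE_{k,s}$ is a simple conformal extension of the paraToda chiral algebra times the coset $\hat\g_1^{\,k}/\hat\g_k$, and
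\begin{equation}
c=kr+\frac{hd}{k}\,(b+b^{-1})^2~. \label{c}
\end{equation}
This is exactly the value given by the six-dimensional anomaly polynomial \cite{NT}.

\item Wilson lines in the principal series of $G_{\mathbb C}$ give modules whose characters are those of the paraToda continuum.

\item For real $s$, the algebra and these modules are unitary. For $k\geq3$ and imaginary $s\neq0$, the algebra has no unitary structure in which the coset stress tensor is Hermitian.

\item For $k=1$ the edge algebra is the universal principal W-algebra $\cW_b$ of type $\g$, and the spherical Wilson lines give its irreducible Verma modules. This includes rational $b^2$, and in particular $b=1$.
\end{enumerate}
In section \ref{sec:nahm} we show that \eqref{conj} fails as an equivalence of conformal field theories when the constraints of \cite{CJ} are quantized by Drinfeld-Sokolov reduction.

Our results concern chiral algebras and their modules. We do not compute the structure constants of the non-chiral theory.

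\subsection{Earlier Work on Cosets}

Diagonal cosets have appeared before in the study of instantons on $\mathbb C^2/\mathbb Z_k$ \cite{BBFLT} and of the D4-D6 system \cite{Tan}. That chiral matter at a Chern-Simons interface produces such a coset is explained by Gaiotto and Rap\v c\'ak \cite{GR} and by Gaiotto and Zeng \cite{GZ}, who also note the continuation to the $(2,0)$ chiral algebra. Our boundary condition is a folded version of their interface. The BRST description of cosets is standard \cite{KS}; see \cite{CFL} for diagonal cosets at generic level. A coset description of the Liouville continuum was proposed in \cite{JS}.

Two theorems come closest to ours. Arakawa, Creutzig and Linshaw \cite{ACL} identified the $k=1$ coset with the W-algebra when the shifted level is not a non-positive rational number. We use their theorem, but it excludes the round sphere, where $\kappa_+=\kappa_-=-\frac12$. Kac, M\"oseneder Frajria and Papi \cite{KMP} recently proved unitarity of principal W-algebras in a continuous range of levels, using free fields. This concerns $k=1$, and we claim no novelty for unitarity there or in the super-Virasoro case. To our knowledge, the no-ghost theorem for general $k$ and $\g$, its converse for $k\geq3$, and the coset theorem at the excluded levels are new. We obtain positivity by the signature method of Frenkel, Garland and Zuckerman \cite{FGZ}.

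\section{The $(2,0)$ Theory Near a Pole}
\label{sec:pole}

\subsection{Regularity of the Scalars}

The Chern-Simons connections are $\cA^\pm=A\pm iX$, where $A$ is the five-dimensional gauge field and $X$ is a one-form made of three twisted scalars. The action is
\begin{equation}
S=-\sum_\pm\frac{\kappa_\pm}{4\pi}\int\Tr\Big(\cA^\pm d\cA^\pm+\frac23(\cA^\pm)^3\Big)~.
\end{equation}

Consider the round sphere, with polar angle $\sigma\in[0,\pi]$, and let $u$ be a complex coordinate on $\Sigma$. According to section 2.1 of \cite{CJ}, two operations relate the product background to the smooth background on $S^4$. One is a Weyl rescaling of the metric by $f^2$, with $f=\sin\sigma$. The other is an $so(2)$ R-gauge transformation which multiplies the supersymmetry parameters by $\alpha^{\pm1}$, with $\alpha^2=\cot(\sigma/2)$. Both are singular at the poles, so both affect the boundary condition.

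Let $\Phi$ denote the scalars in the smooth frame, divided by the radius of the Hopf circle. On the tensor branch these are the six-dimensional scalars. They have Weyl weight two, so the one-form $X$ carries a net factor $f^2f^{-1}=f$. The two components along $\Sigma$ have twice the R-charge of the spinors, and so carry additional factors $\alpha^{\pm2}$. Therefore
\begin{equation}
X_u\sim\cos^2(\sigma/2)\,\Phi_u~,\qquad X_{\bar u}\sim\sin^2(\sigma/2)\,\Phi_{\bar u}~,\qquad X_\sigma\sim\sin(\sigma)\,\Phi_\sigma~.
\end{equation}
With no defect inserted at the pole, $\Phi$ is bounded. Thus $X_u$ stays finite at $\sigma=0$ while $X_{\bar u}$ vanishes:
\begin{equation}
\cA^+_{\bar u}=\cA^-_{\bar u}\qquad\text{at }\sigma=0~. \label{bc}
\end{equation}
At $\sigma=\pi$ the roles of $u$ and $\bar u$ are exchanged.

The condition \eqref{bc} involves neither $k$ nor $s$. For the squashed and orbifold geometries, whose poles are singular, we adopt it as the definition of a pole without a defect.

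\subsection{Chiral Modes and the BRST Complex}

In five dimensions the pole has codimension three, and the gauge symmetry $G$ is unbroken there. Each center of a multi-Taub-NUT space supports a chiral level one current algebra $L=L_1(\g)$, whose anomaly is cancelled by inflow \cite{DHSV,Wit,Gus}. Our pole consists of $k$ coincident centers and supports $L^{\otimes k}$. For $\mathfrak{su}(n)$ these are the D4-D6 fermions with their abelian parts removed. We take them to be holomorphic in $u$, so that they belong to the same protected sector as $X_u$.

Add to $S$ the usual boundary term \cite{EMSS}, so that its boundary variation is proportional to $\sum_\pm\kappa_\pm\Tr(\cA^\pm_u\,\delta\cA^\pm_{\bar u})$. At fixed $\cA^\pm_{\bar u}$ the edge modes are two holomorphic currents $J^\pm\propto\kappa_\pm\cA^\pm_u$. By \eqref{bc} they couple to the same field $A_{\bar u}$, as does the level $k$ current $J^F$ of the chiral modes. Integrating over $A_{\bar u}$ imposes the constraint
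\begin{equation}
J\equiv J^++J^-+J^F=0~. \label{constraint}
\end{equation}

Let $V^\kappa$ be the universal current algebra of $\g$ at level $\kappa-h$. We call $\kappa$ the shifted level. The BRST charge for \eqref{constraint} is nilpotent precisely when the total level is $-2h$, that is, when the two shifted levels add up to $-k$. We therefore identify them with $\kappa_\pm$. A renormalization of their difference would only redefine $s$.

We are led to the following definition. Let $\Lambda$ be the Fock space of the non-zero modes of adjoint ghosts, with $\{\gb^a_m,\gc^{b}_n\}=\delta^{ab}\delta_{m+n,0}$. In a basis of the Lie algebra of $G$, with real structure constants, put
\begin{equation}
D=\sum_{n\neq0}\gc^a_{-n}J^a_n-\frac12f^{abc}\sum_{m,\,n,\,m+n\neq0}\gc^a_{-m}\gc^b_{-n}\gb^c_{m+n}~. \label{D}
\end{equation}
The zero mode of the constraint is imposed by taking $G$-invariants, on which $D^2=0$. The edge algebra is
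\begin{equation}
\cE_{k,s}=H^\bullet\Big(\big(V^{\kappa_+}\otimes V^{\kappa_-}\otimes L^{\otimes k}\otimes\Lambda\big)^G,\,D\Big)~. \label{E}
\end{equation}
The proofs in the next three sections use no further input from six dimensions.

\section{A No-Ghost Theorem for the Edge Modes}
\label{sec:noghost}

\subsection{Wilson Lines}

A Wilson line ending on the boundary carries a representation $\pi$ of $G_{\mathbb C}$. We work with its $G$-finite vectors. They form a module for $\g\oplus\g$, on which $G$ acts through the diagonal. The line replaces $V^{\kappa_+}\otimes V^{\kappa_-}$ by the module $M(\pi)$ freely generated from $\pi$ by the negative modes of $J^\pm$.

Besides the trivial representation, we consider the principal series $\pi_{m,p}$ obtained by normalized induction from the character of the Cartan subgroup with weights
\begin{equation}
\lambda_\pm=\frac{\kappa_\pm}{k}\,m\pm ip=-\frac m2\pm i\Big(p-\frac{s\,m}{2k}\Big)~. \label{lambda}
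\end{equation}
Here $p$ is a real vector, and $m$ is an integral weight with
\begin{equation}
|(m,\alpha)|\leq k\qquad\text{for all roots }\alpha~. \label{alcove}
\end{equation}
We recall the standard properties of $\pi_{m,p}$. Its infinitesimal character is $(\lambda_+,\lambda_-)$, so its quadratic Casimirs are $\lambda_\pm^2-\rho^2$. Its dual is $\pi_{-m,-p}$. It is unitary when $\lambda_+-\lambda_-$ is imaginary, and hence for real $s$. Finally, by Frobenius reciprocity, $(\pi_{m,p}\otimes F)^G$ is isomorphic to the weight $m$ subspace of any $G$-module $F$.

The Sugawara weight of the ground states is $\Delta_\pi=0$ for the trivial representation, and otherwise
\begin{equation}
\Delta_\pi=\sum_\pm\frac{\lambda_\pm^2-\rho^2}{2\kappa_\pm}=\frac{Q^2}{2k}(p^2+\rho^2)-\frac{m^2}{2k}~. \label{Delta}
\end{equation}

Let $F$ be any unitary positive energy representation of $\hat\g$ at level $k$, with finite-dimensional energy eigenspaces. Write $H^i(\pi,F)$ for the cohomology of $D$ on $(M(\pi)\otimes F\otimes\Lambda)^G$ at ghost number $i$. Each $L_0$ eigenspace of this complex is finite-dimensional.

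\medskip
\noindent\textbf{Theorem 1.} \emph{Let $s$ lie in the strip \eqref{strip}, and let $\pi$ be trivial or one of the $\pi_{m,p}$ above. Then $H^i(\pi,F)=0$ for $i\neq0$, and}
\begin{equation}
\Tr_{H^0(\pi,F)}q^{L_0}=q^{\Delta_\pi}\,\Tr_{(\pi\otimes F)^G}\,q^{L_0^F}~. \label{char}
\end{equation}
\emph{For real $s$, the natural Hermitian form on $H^0(\pi,F)$ is positive definite.}
\medskip

The proof occupies the rest of this section.

\subsection{Absence of Singular Vectors}
\label{sec:sing}

The module $M(\pi)$ is graded by the oscillator levels $(n_+,n_-)$ of the two currents. We claim that no non-zero vector outside $\pi$ is annihilated by all positive modes.

Suppose that there is one, say with $n_+>0$. The Sugawara operator $L_0^+$ acts on it as $\mathrm{Cas}_+/2\kappa_+$, where $\mathrm{Cas}_+$ is the Casimir of the zero modes $J^+_0$. It also acts as the ground state value plus $n_+$. If $\pi$ is trivial this gives $\mathrm{Cas}_+=2n_+\kappa_+$. That is impossible, since the Casimir of a finite-dimensional representation is non-negative.

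For $\pi_{m,p}$ we use Kostant's theorem \cite{Kos}: if a module has infinitesimal character $\lambda$, its product with a finite-dimensional module $E$ has generalized infinitesimal characters among $\lambda+\beta$, with $\beta$ a weight of $E$. It follows that
\begin{equation}
(\lambda_+,\beta)+\tfrac12\beta^2-n_+\kappa_+=0~,
\end{equation}
where $\beta$ is a sum of at most $n_+$ roots. The real part of the left side is
\begin{equation}
(-\re\kappa_+)\Big(n_+-\frac{(m,\beta)}k\Big)+\frac{\beta^2}2~.
\end{equation}
Both terms are non-negative by \eqref{strip} and \eqref{alcove}. The second is positive if $\beta\neq0$, and the first is positive if $\beta=0$. This is a contradiction. The case $n_->0$ is the same.

\subsection{Vanishing of the Cohomology}
\label{sec:van}

Give each $\gc_{-n}$ with $n>0$ degree $n+1$, and all other creation operators degree zero. The terms $\gc_{-n}J_n$ with $n>0$ raise this degree. A cubic term in \eqref{D} with $m,n>0$ raises it by one. If $m>0>n$, it raises the degree by $|n|$ when $m+n>0$, and by $m+1$ when $m+n<0$. The remaining terms preserve the degree:
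\begin{equation}
D_0=\sum_{n>0}\gc^a_nJ^a_{-n}-\frac12f^{abc}\sum_{m,n>0}\gc^a_m\gc^b_n\gb^c_{-m-n}~.
\end{equation}

This is the differential for the homology of the Lie algebra of diagonal negative modes $J_{-n}$, with coefficients in $M(\pi)\otimes F$. By the Poincar\'e-Birkhoff-Witt theorem this module is free. A space of free generators consists of the states with no $J^-$ oscillators. The homology of $D_0$ is therefore represented exactly by the states with no $\gb$ and no $J^-$ oscillators. They have non-negative ghost number, and the filtration by degree is finite at each energy. Hence
\begin{equation}
H^i(\pi,F)=0\qquad\text{for }i<0~. \label{neg}
\end{equation}

When $\pi$ is trivial these representatives form a subcomplex for $D$ itself. Its inclusion is an isomorphism on $D_0$ homology, and so on $D$ cohomology. At ghost number zero we find
\begin{equation}
H^0(\mathbb C,F)\cong(V^{\kappa_+}\otimes F)^{\g[t]}\cong(V^{\kappa_-}\otimes F)^{\g[t]}~. \label{coset}
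\end{equation}
The superscript denotes the states killed by all non-negative modes of the diagonal current, and the second isomorphism follows by exchanging $J^+$ and $J^-$. If $F$ is a vertex algebra these are isomorphisms of vertex algebras. Note that \eqref{coset} holds for all complex $s$.

It remains to treat positive ghost number. There is a bilinear pairing of $M(\pi)$ with $M(\pi^\vee)$ for which the transpose of $J^\pm_n$ is $-J^\pm_{-n}$. A vector of lowest level in its radical would be singular, so by section \ref{sec:sing} the pairing is non-degenerate. Pair $F$ with its graded dual $F^\vee$, and pair $\Lambda$ with itself so that $\gb_n^{\mathsf T}=\gb_{-n}$ and $\gc_n^{\mathsf T}=\gc_{-n}$. Then $D^{\mathsf T}=-D$, and opposite ghost numbers are paired. Thus at each energy
\begin{equation}
H^i(\pi,F)\cong H^{-i}(\pi^\vee,F^\vee)^*~. \label{PD}
\end{equation}
Together with \eqref{neg}, this proves the vanishing statement.

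\subsection{Characters and Signatures}

Let $x_n=q^n\mathrm{Ad}(g)$ for $g\in G$. In the $G$-equivariant Euler characteristic, the two currents contribute $\prod_{n>0}\det(1-x_n)^{-2}$ and the ghosts contribute $\prod_{n>0}\det(1-x_n)^2$. These cancel, leaving $\pi\otimes F$. Taking invariants proves \eqref{char}.

Now let $s$ be real. Then $\bar\kappa_+=\kappa_-$ and $\pi$ is unitary. The inner products of $\pi$ and $F$ extend to a Hermitian form on the complex, with
\begin{equation}
(J^{\pm}_n)^\dagger=-J^{\mp}_{-n}~,\qquad\gb_n^\dagger=\gb_{-n}~,\qquad\gc_n^\dagger=\gc_{-n}~,\qquad D^\dagger=-D~. \label{dagger}
\end{equation}
This is the reality condition of complex Chern-Simons theory, in which conjugation exchanges $\cA^+$ and $\cA^-$. The form is non-degenerate but indefinite. We compute its signature, the number of positive minus the number of negative directions, at each energy.

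Hold the representation $\pi$ fixed and vary $s$ along the real axis. By \eqref{lambda} this only shifts the label $p$ by a real vector. The form therefore stays non-degenerate, and its signature is constant. Rescale the non-zero modes of $J^\pm$ by $|s|^{-1/2}$ and let $s\to\infty$. All commutator terms except the central ones drop out of the Gram matrix, which tends to that of free oscillators tensored with $\pi$.

For each $n>0$, the oscillators $J^+_{-n}$ and $J^-_{-n}$ create null states with a non-zero mutual product. Diagonalizing gives one adjoint boson of positive norm and one of negative norm. In the same way, $\gb_{-n}$ and $\gc_{-n}$ give one adjoint fermion of each sign. Their combined contribution to the equivariant signature is
\begin{equation}
\frac{\det(1+x_n)\det(1-x_n)}{\det(1-x_n)\det(1+x_n)}=1~.
\end{equation}
Since $\pi\otimes F$ is positive, the generating function for the signature of the complex is the right side of \eqref{char}.

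Finally, the image of $D$ is isotropic and its orthogonal complement is the kernel of $D$. Passing to cohomology therefore preserves the signature. At each energy the signature of $H^0$ equals its dimension, and Theorem 1 follows.

\section{The Edge Algebra and ParaToda + Coset}

\subsection{The Chiral Algebra}

By Theorem 1 and \eqref{coset},
\begin{equation}
\cE_{k,s}\cong\big(V^{\kappa_+}\otimes L^{\otimes k}\big)^{\g[t]}~,\qquad
\Tr_{\cE_{k,s}}q^{L_0}=\Tr_{(L^{\otimes k})^G}\,q^{L_0}~. \label{Ecoset}
\end{equation}
The stress tensors of the two descriptions agree. Indeed, their difference is the image of a weight two cocycle in the BRST complex of $V^{-\kappa_-}\otimes V^{\kappa_-}$, where the first factor is generated by $J^++J^F$. By the argument for \eqref{coset}, the ghost number zero cohomology of that complex is $(V^{\kappa_-})^{\g[t]}=\mathbb C$, so the cocycle is exact. Adding the contributions of the currents, chiral modes and ghosts, we obtain
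\begin{equation}
c=\sum_\pm\frac{(\kappa_\pm-h)\,d}{\kappa_\pm}+kr-2d=kr+\frac{hd}{k}Q^2~,
\end{equation}
which is \eqref{c}.

By \eqref{PD} the invariant bilinear form of $\cE_{k,s}$ is non-degenerate. Since the vacuum is the only state of weight zero, the algebra is simple \cite{Li}. For real $s$ it is also a unitary vertex algebra. To see this, note that the complex is built from the currents, $\gb$ and $\partial\gc$, whose span is closed under \eqref{dagger}. The adjoint of a $D$-closed field is then a $D$-closed field, so the positive form of Theorem 1 is invariant.

Now decompose the chiral modes under their diagonal current algebra, as a finite sum $L^{\otimes k}=\bigoplus_\mu L_k(\mu)\otimes\mathcal K_\mu$ over integrable highest weights. Then \eqref{Ecoset} becomes
\begin{equation}
\cE_{k,s}=\bigoplus_\mu\mathcal P_\mu\otimes\mathcal K_\mu~,\qquad
\mathcal P_\mu=\big(V^{\kappa_+}\otimes L_k(\mu)\big)^{\g[t]}~. \label{decomp}
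\end{equation}
The term $\mu=0$ is a product of two commuting algebras,
\begin{equation}
\mathcal P_0=\frac{\hat\g_{\kappa_+-h}\times\hat\g_k}{\hat\g_{\kappa_+-h+k}}~,\qquad
\mathcal K_0=\frac{\hat\g_1\times\cdots\times\hat\g_1}{\hat\g_k}~,
\end{equation}
whose stress tensors add up to that of $\cE_{k,s}$. The first is the coset that defines the paraToda symmetry in \cite{NT}, with central charge $kd/(k+h)+hdQ^2/k$. For $\g=\mathfrak{su}(n)$, level-rank duality \cite{Lam} identifies the second with $\widehat{\mathfrak{su}}(k)_n/\hat{\mathfrak u}(1)^{k-1}$.

We have thus obtained the symmetry of the right side of \eqref{conj} directly. Equation \eqref{decomp} also specifies how the sectors of the two factors are combined, and it applies equally to types D and E.

\subsection{The Continuous Spectrum}

Take $F=L_k(\mu)$ in Theorem 1. Its weight $m$ subspace is a parafermion module, with character $\psi^\mu_m(q)$, times a Fock space of $r$ bosons with ground state weight $m^2/2k$. This weight cancels the last term of \eqref{Delta}, and so
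\begin{equation}
\Tr_{H^0(\pi_{m,p},L_k(\mu))}q^{L_0}=\psi^\mu_m(q)\,\frac{q^{Q^2(p^2+\rho^2)/2k}}{\prod_{n>0}(1-q^n)^r}~. \label{para}
\end{equation}
This is the character of a parafermion sector times $r$ non-compact bosons, with background charge $Q\rho/\sqrt k$ and momentum $Qp/\sqrt k$. These are exactly the fields of the paraToda action \cite{NT}. Modules of the full edge algebra follow by summing over $\mu$ as in \eqref{decomp}.

The restriction \eqref{alcove} has a simple meaning. The holonomy $\exp(2\pi i\lambda_\pm/\kappa_\pm)$ around the line is unchanged when $m$ is shifted by $k$ times a root, and such shifts bring any $m$ into the range \eqref{alcove}. The compact part of the holonomy becomes the parafermion charge, and the non-compact part becomes the Toda momentum. This is how a complex gauge group gives rise to only $r$ real bosons.

\subsection{Loss of Unitarity at Real $b$}

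It was suggested in \cite{CJ} that the unitary paraToda plus coset system corresponds to imaginary $s$. For $k\geq3$ this is not so.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $k\geq3$, and let $s\neq0$ be imaginary with $|s|<k$. Then $\cE_{k,s}$ has no unitary structure for which the stress tensor of $\mathcal K_0$ is Hermitian.}
\medskip

We prove this by computing a three-point function of spin two fields. Let $J^{(0)}=J^+$, with level $k_0=\kappa_+-h$, and let $J^{(1)},\dots,J^{(k)}$ be the level one currents. Write $\Omega_{ij}=J^{(i)}_{-1}\cdot J^{(j)}_{-1}|0\rangle$, contracted with the invariant form of $\g$. For $x\in\mathbb C^k$ with $\sum_jx_j=0$, define
\begin{equation}
G_x=a\sum_{j=1}^kx_j\Omega_{0j}-k_0\sum_{i,j=1}^kx_j\Omega_{ij}~,\qquad a=k+2h~.
\end{equation}
The states $Y_x=\sum_jx_jJ^{(j)}_{-1}|0\rangle$ form an adjoint primary of $J^F$. The first positive mode of $J^++J^F$ maps the two terms of $G_x$ to $ak_0Y_x$ and $-k_0(k+2h)Y_x$, which cancel. The other non-negative modes kill $G_x$ by $G$-invariance. Hence $G_x\in\cE_{k,s}$.

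The weight of $G_x$ under $\mathcal K_0$ is that of $Y_x$, namely $1-h/(k+h)$. The $G_x$ exhaust this eigenspace at total weight two. Indeed, by \eqref{Ecoset} there are $k(k+1)/2$ states of weight two. Besides the $k-1$ states $G_x$, they are the stress tensor of $\mathcal P_0$, with eigenvalue zero, and the $k(k-1)/2$ stress tensors of the cosets $\hat\g_1\times\hat\g_1/\hat\g_2$, with eigenvalue two.

Up to a descendant of $J^++J^F$, which is orthogonal to the coset, $G_x$ equals $(a+k_0)\sum_jx_j\Omega_{0j}$. Also $(\Omega_{0j},\Omega_{0j})=dk_0$ in the invariant bilinear form. For any weight two coset state $v$, it follows that
\begin{equation}
(G_x,v)=d\,k_0(a+k_0)\sum_jx_jv_{0j}~, \label{pairG}
\end{equation}
where $v_{0j}$ is the coefficient of $\Omega_{0j}$ in $v$.

Let $v\circ w$ denote the double pole in the operator product. The only products that contain $\Omega_{0j}$ are
\begin{equation}
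\Omega_{0j}\circ\Omega_{0j}=\Omega_{00}+k_0\Omega_{jj}-2h\,\Omega_{0j}~,\quad
\Omega_{jj}\circ\Omega_{0j}=2(h+1)\Omega_{0j}~,\quad
\Omega_{ij}\circ\Omega_{0i}=\Omega_{0j}~,
\end{equation}
with $i\neq0,j$. Using $\sum_{i\neq j}x_i(x_i+x_j)=x\cdot x-2x_j^2$, we find
\begin{equation}
(G_x\circ G_x)_{0j}=-2ha(a+2k_0)\,x_j^2-2ak_0\,x\cdot x~.
\end{equation}
Now $a+2k_0=-is$ and $a+k_0=h-\kappa_-$. Therefore \eqref{pairG} gives
\begin{equation}
(G_x,G_x)=-\mathcal N\,x\cdot x~,\qquad(G_x,G_x\circ G_x)=-2ihs\,\mathcal N\sum_jx_j^3~,
\end{equation}
where $\mathcal N=d(k+2h)(h-\kappa_+)(h-\kappa_-)$ is positive for real or imaginary $s$ in the strip.

Let $C_{ABC}$ be the symmetric three-point coefficients of the $G_x$, in a basis orthonormal for the bilinear form. The sum of their squares is independent of this basis. Since $\sum_{i,j}(\delta_{ij}-1/k)^3=(k-1)(k-2)/k$, it equals
\begin{equation}
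\sum_{A,B,C}C_{ABC}^2=\frac{4h^2(k-1)(k-2)}{k\,\mathcal N}\;s^2~. \label{CC}
\end{equation}
A unitary structure as in the theorem preserves the eigenspace spanned by the $G_x$. That space would then have an orthonormal basis of Hermitian fields, with real $C_{ABC}$. But \eqref{CC} is negative for $k\geq3$ and $s^2<0$. This proves Theorem 2.

For $\mathfrak{su}(2)$ and $k=4$, the sign changes where $\mathcal P_0$ has central charge $8$. This agrees with the factor $8-c$ in the squared coupling of the spin $4/3$ algebra of Fateev and Zamolodchikov \cite{FZ}.

\section{W-Algebras and the Round Sphere}

We now set $k=1$. Write $\mathcal C^\kappa=(V^\kappa\otimes L)^{\g[t]}$, so that $\cE_{1,s}=\mathcal C^{\kappa_+}$. Let $\cW_b$ be the universal principal W-algebra at shifted level $\kappa_+/(\kappa_++1)=-b^{-2}$. This is the chiral algebra of real Toda theory.

\medskip
\noindent\textbf{Theorem 3.} \emph{For every $s$ with $|\im s|<1$, we have $\cE_{1,s}\cong\cW_b$. Under this isomorphism, $H^0(\pi_{0,p},L)$ is the irreducible Verma module with momentum $P=Qp$.}
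\medskip

The difficulty lies at rational $b^2$. Two families of algebras that are generically isomorphic can differ at special points, even when their characters agree, because the isomorphism may diverge there. We exclude this by a positivity estimate.

\subsection{Free Fields and Irrational Coupling}

We use the following standard facts \cite{BS,FBZ,Ara}. Let $\mathcal B$ be the algebra of $r$ free currents with $[j^a_m,j^b_n]=-m\,\delta^{ab}\delta_{m+n,0}$. For every $b\neq0$ the Miura map embeds $\cW_b$ in $\mathcal B$, with
\begin{equation}
T=-\tfrac12(j,j)+Q(\rho,\partial j)~.
\end{equation}
The algebra $\cW_b$ is freely generated by fields whose weights are the degrees $d_i\leq h$ of the Weyl invariants. Their coefficients are real Laurent polynomials in $b$.

Let $|P\rangle$ be the Fock ground state with $j_0=iP-Q\rho$, and let $\chi_v(iP)$ be the eigenvalue on it of the zero mode of a field $v$. This is a polynomial of degree at most the weight of $v$. For the generators, the leading terms are the basic Weyl invariants. The Verma module with this highest weight is irreducible unless
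\begin{equation}
i(P,\alpha)=n_1b+n_2b^{-1} \label{kac}
\end{equation}
for some root $\alpha$ and positive integers $n_1,n_2$.

There is a similar polynomial on the coset side. Induce a $V^\kappa$-module from a $\g$-module $U$, and tensor it with $L$. The zero mode of $w\in\mathcal C^\kappa$ acts on the ground states $U\otimes|0\rangle$ through a central element of the enveloping algebra of $\g$. Let $z_w(\lambda)$ be its value at infinitesimal character $\lambda$.

Main Theorem 2 of \cite{ACL} states that $\mathcal C^\kappa$ is isomorphic to the universal W-algebra at shifted level $\kappa/(\kappa+1)$, provided $\kappa\notin\mathbb Q_{\leq0}$. For irrational $\kappa$, their Main Theorem 3 gives the branching rules. We need only the leading term: if $U$ is finite-dimensional with highest weight $\mu$, then $U\otimes|0\rangle$ consists of W-algebra highest weight vectors with $iP=Q(\mu+\rho)$, in our normalization. The points $\mu+\rho$ are Zariski dense. So for $b^2\notin\mathbb Q$ there is an isomorphism of vertex operator algebras
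\begin{equation}
\varphi_b:\mathcal C^{\kappa_+}\to\cW_b~,\qquad\chi_{\varphi_b(w)}(Q\lambda)=z_w(\lambda)~. \label{phi}
\end{equation}

The character \eqref{Ecoset} is independent of $s$. It therefore equals that of $\cW_b$ everywhere in the strip. Moreover, each weight space of $\mathcal C^{\kappa_+}$ is the kernel of a matrix that is polynomial in $\kappa_+$ and has constant rank. These spaces thus vary continuously with $s$.

\subsection{Reality of the Isomorphism}

We first show that, for all but finitely many $b$, an automorphism $\gamma$ of $\cW_b$ that fixes $T$ and satisfies $\chi_{\gamma v}=\chi_v$ for all $v$ is the identity.

Let $\mathcal D_N$ be the space of composite fields of weight $N$, spanned by derivatives and by normal ordered products of fields of positive weight. For $N>h$ it is the entire weight space. For real $s\neq0$, the algebra $\cW_b\cong\cE_{1,s}$ is unitary, and its antilinear involution preserves $\mathcal D_N$. The invariant bilinear form is then non-degenerate on $\mathcal D_N$. Its Gram determinant is a Laurent polynomial in $b$, so the form is non-degenerate on all $\mathcal D_N$ with $N\leq h$, outside a finite set of $b$.

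For such $b$ we argue by induction on $N$. If $\gamma$ is the identity at lower weights, it is the identity on $\mathcal D_N$. For $N\leq h$ it also preserves the orthogonal complement $\mathcal D_N^\perp$. The map $v\mapsto\chi_v$ is injective on this complement. Indeed, composites contribute only products of lower invariants to the degree $N$ part of $\chi_v$, so $\chi_v=0$ forces $v\in\mathcal D_N$. Applying this to $\gamma v-v$ completes the induction.

For real $b$, both algebras in \eqref{phi} have a complex conjugation. On $\cW_b$ it conjugates the coefficients of monomials in $j$. On $\mathcal C^{\kappa_+}$ it conjugates the coefficients of monomials in the currents, written in a Chevalley basis. These operations fix the stress tensors and conjugate the coefficients of $\chi_v$ and $z_w$. Thus $w\mapsto\overline{\varphi_b(\bar w)}$ also satisfies \eqref{phi}, and uniqueness gives
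\begin{equation}
\varphi_b(\bar w)=\overline{\varphi_b(w)} \label{real}
\end{equation}
for all but finitely many $b>0$ with $b^2$ irrational.

\subsection{The Limit of Rational Coupling}

For real $b$ and $P$, the Fock space over $|P\rangle$ has a positive inner product with $j_n^\dagger=-j_{-n}-2Q\rho\,\delta_{n,0}$. Positivity of this kind is also used in the unitarity proofs of \cite{CTW,KMP}. For $v\in\mathcal B$ of weight $N$, the adjoint is
\begin{equation}
(v_{-n})^\dagger=(v^*)_n~,\qquad v^*=(-1)^Ne^{L_1}\bar v~, \label{star}
\end{equation}
where $v_n$ is the mode that lowers $L_0$ by $n$. This holds for the generators because $L_1j=2Q\rho$. It identifies the Fock module with its conjugate contragredient, and hence holds for all $v$.

Fix $b_0>0$ with $b_0^2$ rational, and approach it through values of $b$ for which \eqref{phi} and \eqref{real} hold. Define $w^*$ on the coset by the formula in \eqref{star}, so that $\varphi_b(w^*)=\varphi_b(w)^*$. Take $P=0$. On the coset side, take a ground state $\xi$ with $\lambda=0$, for instance the highest weight vector of a Verma module $U$. By \eqref{phi}, these two states have the same W-algebra highest weight. For $w$ of weight $N$ it follows that
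\begin{equation}
\sum_{n=0}^{n_0}\big\|\varphi_b(w)_{-n}|P=0\rangle\big\|^2=\text{eigenvalue of }\sum_{n=0}^{n_0}(w^*)_n\,w_{-n}\text{ on }\xi~. \label{bound}
\end{equation}

The right side is computed entirely in current algebra. It is polynomial in $\kappa_+$ and in the coefficients of $w$ and $\bar w$. It therefore stays bounded as $b\to b_0$, when $w$ runs over a continuous basis.

The left side is a non-negative Hermitian form in $v=\varphi_b(w)$, defined on the finite-dimensional weight $N$ subspace of $\mathcal B$. If every $v_{-n}$ with $n\geq0$ kills the ground state, then so does the field $v(z)$. This forces $v=0$, as one sees from the terms with the most creation operators. So for large enough $n_0$ the form is positive definite at $b_0$, and by continuity it is uniformly positive nearby. We conclude that $\varphi_b$ stays bounded on each weight space.

By a diagonal argument, $\varphi_b$ converges on all weight spaces along some sequence $b\to b_0$. The operator products on both sides are continuous in $b$. The limit is therefore a homomorphism $\varphi_{b_0}:\mathcal C^{\kappa_+}\to\cW_{b_0}$, which preserves the vacuum and the stress tensor and satisfies the identity in \eqref{phi}. It is injective because the edge algebra is simple. It is surjective because the characters agree. This proves the first part of Theorem 3.

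For the second part, the ground state of $H^0(\pi_{0,p},L)$ is the $G$-invariant vector of $\pi_{0,p}$. It has $\lambda_+=ip$, so by \eqref{phi} its momentum is $P=Qp$. After division by $Q$, the condition \eqref{kac} reads
\begin{equation}
i(p,\alpha)=-n_1\kappa_--n_2\kappa_+~.
\end{equation}
This has no solution, since the right side has positive real part. The ground state therefore generates an irreducible Verma module. By \eqref{para} the whole cohomology has the character of this module, which completes the proof.

\subsection{Two Consequences}

\noindent\textbf{Corollary.} \emph{For every complex $\kappa\neq0,-1$, the coset $(V^\kappa\otimes L)^{\g[t]}$ is the universal principal W-algebra at shifted level $\kappa/(\kappa+1)$.}
\medskip

Only negative rational $\kappa$ is missing from \cite{ACL}. The range $-1<\kappa<0$ is Theorem 3. For $\kappa<-1$, equation \eqref{coset} gives $\mathcal C^\kappa\cong\mathcal C^{-1-\kappa}$. By \cite{ACL} this is the W-algebra at shifted level $(\kappa+1)/\kappa$. Feigin-Frenkel duality, which holds at every non-critical level \cite{AFO}, inverts the shifted level and gives the claim.

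The second consequence concerns half-BPS operators. In \cite{CJ} the backgrounds $S^5\times S^1$ and $S^6$ are reduced to Chern-Simons theory with a single boundary, at $k=1$ and $s=0$. With the boundary condition of section \ref{sec:pole}, Theorem 3 gives $\cW_{b=1}$ on that boundary, with
\begin{equation}
c=4hd+r~,\qquad\Tr q^{L_0}=\prod_{i=1}^r\prod_{n\geq0}\frac1{1-q^{n+d_i}}~.
\end{equation}
These are the anomaly coefficient and the index appearing in \cite{BRR}. The assumption \eqref{conj} is no longer needed to obtain them.

\section{Comparison with Complex Toda}
\label{sec:nahm}

The Nahm pole of \cite{CJ} constrains $J^+$ and $J^-$ separately, by fixing their components along the positive roots. We quantize these constraints in the standard way, by Drinfeld-Sokolov reduction. At shifted level $\kappa$ this gives a W-algebra with central charge $r-hd(\kappa-1)^2/\kappa$, including the ghosts and the improvement term \cite{BS}. The stress tensor of complex Toda theory is the sum $T^++T^-$ of two commuting stress tensors of this kind, so
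\begin{equation}
c_{\rm Nahm}=2r+hd\sum_\pm\Big(2-\kappa_\pm-\frac1{\kappa_\pm}\Big)=2r+hd\Big(k+4+\frac{Q^2}k\Big)~. \label{cN}
\end{equation}
Comparing with \eqref{c}, and using $hd>r$,
\begin{equation}
c_{\rm Nahm}-c=(k+4)\,hd-(k-2)\,r>0~. \label{gap}
\end{equation}
For $\mathfrak{su}(2)$ on the round $S^4$, the two central charges are $56$ and $25$.

The value \eqref{cN} appears in \cite{CJ} as a naive estimate, and the mismatch is attributed there to the integration contour that links the two halves of the theory. However, the central charge is a coefficient in the operator product of $T^++T^-$ with itself. A contour can correlate the representations of the two W-algebras, or add winding sectors, but neither changes that coefficient. With this quantization, \eqref{conj} is therefore false for every $n\geq2$ and $k\geq1$.

A different convention for the levels does not help. Suppose that the shifted levels are $\epsilon(k\pm is)/2+\delta$, with $\epsilon$ a sign and $\delta$ a constant. Matching the poles and residues in $s$ of the two central charges forces this pair to be $\{\kappa_+,\kappa_-\}$, and we return to \eqref{gap}. For $k=1$ no redefinition of the couplings can help at all, since $\cW_b$ has a single field of weight two, while $T^+$ and $T^-$ are independent.

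It remains to account for the evidence given for \eqref{conj}. At $k=1$ it is a comparison of bulk Hilbert spaces \cite{Dim,Mikh}, which is not affected by our analysis. At $k=2$ it is the decomposition of super-Liouville theory plus a fermion into two Liouville factors \cite{BBFLT,SS}. For $s\neq0$ these factors are visible in \eqref{Ecoset}, by taking the coset one copy of $L$ at a time. Up to Feigin-Frenkel duality, their shifted levels are
\begin{equation}
t_\pm=\frac{\kappa_\pm}{\kappa_\pm+1}~,\qquad t_++t_-=2~,
\end{equation}
whereas the Nahm pole gives $\kappa_++\kappa_-=-2$. The known equivalence thus involves a different pair of Liouville theories, and that pair is contained in the edge algebra $\cE_{2,s}$.

\end{document}
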